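\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{remark*}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Risk}{\mathcal R_{n,\epsilon}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\begin{center}
{\LARGE Exact Minimax Rates in Robust Nonparametric Regression:\\[3pt] from Finite Variance to Gaussian Noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
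\end{center}

\begin{abstract}
We consider regression over a star-shaped class $\F$ of bounded diameter $d$ when an adversary replaces a fraction $\epsilon$ of the observations. For sub-Gaussian increments and noise, Li and Neykov placed the contamination term of the minimax squared risk between $\epsilon^2$ and $\epsilon^2\log^2(e/\epsilon)$. We prove that the minimax rate is
\[
\big((\eta^*)^2\vee\epsilon^2\log(e/\epsilon)\big)\wedge d^2,
\]
where $\eta^*$ is the critical radius of the local entropy. Equivalence of the $L_1$ and $L_2$ norms of the increments suffices for this, and the estimator does not use $\epsilon$. The contamination term becomes $\epsilon^{2-2/k}$ for noise with $k\ge2$ moments and $\epsilon^2$ for Gaussian or symmetric noise. When the noise assumption is imposed conditionally on the covariate, we find a condition on $\F$ that is sufficient for these rates and, for totally bounded classes, necessary.

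With no condition on the increments, we determine the radius beyond which the estimation error can have a Gaussian tail. We also show that $\eta^*$ and the laws of the increments do not in general determine the expected risk. Exact rates for H\"older and Sobolev balls follow.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

The clean observations $(\tilde X_i,\tilde Y_i)_{i=1}^n$ are i.i.d.\ with
\[
\tilde Y_i=f^*(\tilde X_i)+\xi_i,\qquad \tilde X_i\sim\PP_X,\qquad \E[\xi_i\mid\tilde X_i]=0 .
\]
The design $\PP_X$ is known. The function $f^*$ lies in a known star-shaped class $\F\subset L_2(\PP_X)$ of diameter $0<d<\infty$. A possibly randomized adversary $\mathcal C$, who sees the model and the clean sample, replaces at most $\lfloor\epsilon n\rfloor$ pairs, where $\epsilon\in[0,1/2)$. We observe the result $(X_i,Y_i)_{i=1}^n$. Write $\|\cdot\|$ for the norm of $L_2(\PP_X)$. For a family $\cP$ of noise distributions, the minimax risk is
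\[
\Risk(\F;\cP)=\inf_{\hat f}\ \sup_{f^*\in\F,\ \PP_\xi\in\cP,\ \mathcal C}\ \E\|\hat f-f^*\|^2 ,
\]
where $\hat f$ takes values in $\F$. We normalize the noise scale to $\sigma=1$. The general case follows on dividing the responses and the class by $\sigma$.

Li and Neykov \cite{LN} proved two theorems about this problem. Both restrict the increments $h\in\D:=\F-\F$. The first assumes $\E[\xi^2\mid X]\le1$ and
\begin{equation}\label{bern}
\|h\|_{2q}^{2q}\le\tfrac{q!}{2}L^{q-1}\|h\|^2\qquad(h\in\D,\ q=2,3,\dots),
\end{equation}
and gives the rate $((\eta^*)^2\vee\epsilon)\wedge d^2$. The second assumes $d\le M$, that $\epsilon$ is small, and that
\begin{equation}\label{sg}
\|h\|_q\le L_{\rm sg}\sqrt q\,\|h\|\qquad(h\in\D,\ q=1,2,\dots).
\end{equation}
Its noise family $\cP^{\rm sg}$ is defined by $\E[\xi\mid X]=0$, $\E\xi^2\le1$ and $\|\xi\|_q\le L_\xi\sqrt q\|\xi\|_2$ for all integers $q\ge1$. The conclusion is
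\begin{equation}\label{gap}
\big((\eta^*)^2\vee\epsilon^2\big)\wedge d^2\ \lesssim\ \Risk(\F;\cP^{\rm sg})\ \lesssim\ \big((\eta^*)^2\vee\epsilon^2\log^2(e/\epsilon)\big)\wedge d^2 .
\end{equation}
Section 6.2 of \cite{LN} asks for the exact order in \eqref{gap}, for the rates under intermediate moment assumptions, and for adaptation to $\epsilon$. We answer these questions. We then ask which classes obey such a formula, and what happens for the others. Throughout, $L_\xi\ge1$.

\subsection{Related Literature}

\paragraph{Local entropy and estimation by tests.}
Building estimators from tests between balls goes back to Le Cam \cite{LeCam} and Birg\'e \cite{Birge}. The multiscale version we use follows Neykov \cite{Ney} and Prasadan and Neykov \cite{PNreg,PNmean}. For mean estimation under star-shaped constraints, the contamination term is $\epsilon^2$ for Gaussian noise, $\epsilon^2\log(1/\epsilon)$ for sub-Gaussian noise \cite{PNmean}, and $\epsilon$ for noise of finite variance \cite{PPN}.

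\paragraph{Regression under heavy tails and contamination.}
Oliveira and Resende \cite{OR} treat convex classes with unknown design by trimming differences of squared losses. As in \cite{LN}, the noise is then multiplied by an increment, and sub-Gaussian assumptions lead to $\epsilon^2\log^2(e/\epsilon)$. For linear models with particular designs, lower bounds of order $\epsilon^2\log(1/\epsilon)$ appear in \cite{CAT,MNW}. Bakshi and Prasad \cite{BP} obtain $\epsilon^{2-2/k}$ for hypercontractive linear models with independent noise.

Our scores adapt Huber's censored likelihood ratio test \cite{Huber}; see \cite{VPJ} for the sample complexity of robust binary testing. Weighting residuals by the sign of a difference of candidates also underlies regression depth \cite{Gao}. Related tests for the $\ell_1$ loss are studied in \cite{BM}.

\paragraph{Moduli of continuity.}
Chen, Gao and Ren \cite{CGR} bound the robust risk from below by the larger of the clean risk and a total variation modulus, in the spirit of Donoho and Liu \cite{DL}. That bound is sharp in many models. We show that it can be polynomially too small here.

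\paragraph{Structured regression models.}
For Lipschitz functions on $[0,1]^m$, Zhao and Wan \cite{ZW} prove the lower bound $n^{-2/(2+m)}\vee\epsilon^{(2+m)/(1+m)}$. They attain it up to logarithmic factors without knowing the design. Smoothness classes under Huber contamination are considered in \cite{Du,Gao}, and we return to them in Section \ref{sec:smooth}.

\subsection{Our Contributions}

We attach to each noise class a function $\Gamma(\epsilon)$, the order of the largest shift of the mean that contamination can conceal.
\begin{center}
\begin{tabular}{l|ccc}
noise & $k\ge2$ moments & sub-Gaussian & Gaussian or symmetric\\\hline
order of $\Gamma(\epsilon)^2$ & $\epsilon^{2-2/k}$ & $\epsilon^2\log(e/\epsilon)$ & $\epsilon^2$
\end{tabular}
\end{center}

\begin{itemize}
\item \textbf{The exact sub-Gaussian rate.} Under the assumptions of \eqref{gap}, and for all $\epsilon\in[0,1/2)$, the contamination term is $\epsilon^2\log(e/\epsilon)$. Thus neither side of \eqref{gap} is sharp. Condition \eqref{sg} can be weakened to $\|h\|_1\gtrsim\|h\|$ (Theorem \ref{thm:marg}).

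\item \textbf{A necessary and sufficient condition.} For each noise class above, imposed conditionally on $X$, we characterize the totally bounded classes whose rate is $((\eta^*)^2\vee\Gamma(\epsilon)^2)\wedge d^2$ (Theorem \ref{thm:main}). For finite variance the condition is $\E[h^2\wedge1]\gtrsim\|h\|^2$, which is strictly weaker than \eqref{bern}. The estimator does not depend on $\epsilon$.

\item \textbf{Arbitrary star-shaped classes.} A single modulus, together with $\eta^*$, determines where Gaussian tail bounds for the error become possible (Theorem \ref{thm:tail}). The analogous statement for the expected risk is false (Proposition \ref{prop:nogo}).

\item \textbf{Smoothness classes.} We find the exact rates over H\"older and Sobolev balls for all these noise classes (Corollary \ref{cor:smooth}).
\end{itemize}

\subsection{Organization}

Section \ref{sec:lower} gives lower bounds valid for every star-shaped class. Section \ref{sec:cond} constructs the estimator and treats conditional assumptions on the noise. Section \ref{sec:marg} treats marginal assumptions, including $\cP^{\rm sg}$. Section \ref{sec:ex} contains examples and Section \ref{sec:disc} concludes. The proofs are in the appendices.

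\subsection{Notation and Definitions}\label{sec:not}

Put $\bar u=|u|\wedge1$ and $\psi_s(z)=(-s)\vee(z\wedge s)$. Inside an expectation, $h$ stands for $h(X)$ with $X\sim\PP_X$. The closed ball of $L_2(\PP_X)$ with center $f$ and radius $r$ is $B(f,r)$. A supremum of probabilities without subscript runs over $f^*$, the noise and the adversary.

\begin{definition}[Local entropy and critical radius]
Fix a constant $c\ge2$. Let $e^{H(\eta)}$ be the supremum, over $f\in\F$, of the cardinalities of the $\eta/c$-separated subsets of $\F\cap B(f,\eta)$. Set $\eta^*=\sup\{\eta>0:n\eta^2\le H(\eta)\}$.
\end{definition}

Star-shapedness means that contractions toward some point of $\F$ map $\F$ into itself. Hence $H$ is nonincreasing, and $\D$ has elements of every norm in $[0,d)$. In particular $H(\eta)\ge\log2$ for $\eta<d$, which gives
\begin{equation}\label{param}
\eta^*>0,\qquad(\eta^*\vee n^{-1/2})\wedge d\le2(\eta^*\wedge d).
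\end{equation}

\begin{definition}[Profile]
A \emph{profile} is a continuous nonincreasing function $T:(0,1]\to[1,\infty)$ such that $T(1)=1$ and $uT(u)$ is nondecreasing. Put $\Theta(u)=\bar u/T(\bar u)$ and $\Theta(0)=0$. Let $\Gamma$ be the inverse of $\Theta$ on $[0,1]$.
\end{definition}

The ratio $\Theta(u)/u^2$ is nonincreasing on $(0,\infty)$, and $\Theta(u)/u$ is nondecreasing on $(0,1]$. So for $\theta,t\in(0,1]$,
\begin{gather}
\bar u^2\le\Theta(u)\le\bar u,\qquad \Theta(\theta u)\ge\theta^2\Theta(u),\qquad\Theta(\theta t)\le\theta\,\Theta(t),\label{P1}\\
\Theta(u)\le\Theta(t)\,(1+\bar u^2/t^2).\label{P2}
\end{gather}

\begin{definition}[Noise class]\label{def:noise}
A set $\N$ of centered laws on $\mathbb R$ with variance at most $1$ \emph{has profile $T$ with constant $K\ge4$} if the following hold.
\begin{itemize}
\item[(N1)] If $\xi$ has a law in $\N$, $u\in(0,1]$ and $s\ge KT(u)$, then $|\E\psi_s(\xi)|\le u/16$.
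\item[(N2)] $\N$ contains a Gaussian law $\gamma$ of variance at least $K^{-2}$. It also contains laws $\nu_u$ for $|u|\le1/K$, depending measurably on $u$, with $\TV(\nu_u*\delta_u,\gamma)\le K\Theta(u)$.
\end{itemize}
The family $\cP(\N)$ consists of the noise distributions whose conditional laws given $X$ lie in $\N$.
\end{definition}

By (N1), clipping at level $T(u)$ causes a bias of order $u$. By (N2), a shift $u$ can be concealed at a cost of order $\Theta(u)$ in total variation.

\begin{lemma}\label{lem:noise}
The following sets of centered laws with variance at most $1$ satisfy Definition \ref{def:noise}.
\begin{enumerate}
\item[(a)] The single law $N(0,1)$, or all symmetric laws. Here $T\equiv1$ and $K=4$.
\item[(b)] $\N_k=\{\E|\xi|^k\le1\}$ for $k\ge2$. Here $T(u)=u^{-1/(k-1)}$ and $K=16\vee4\sqrt k$.
\item[(c)] $\N_{\rm sg}=\{\|\xi\|_q\le L_\xi\sqrt q\text{ for all integers }q\ge1\}$. Here $T(u)=\sqrt{\log(e/u)}$ and $K=4000L_\xi^2$.
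\end{enumerate}
In (b) and (c), $\E(|\xi|-s)_+\le u/16$ whenever $s\ge KT(u)$. In (c), every mixture of the laws $\gamma$ and $\nu_u$ satisfies $\|\xi\|_q\le\sqrt q\|\xi\|_2$ for all integers $q\ge1$.
\end{lemma}

Since $\Gamma(\epsilon)=\epsilon T(\Gamma(\epsilon))$ and $\epsilon\le\Gamma(\epsilon)\le\sqrt\epsilon$, these profiles give the table above.

\begin{definition}[Concealment modulus]
For $\kappa,\epsilon\ge0$, let $\omega_\kappa(\epsilon)$ be the supremum of $\|h\|$ over those $h\in\D$ for which some measurable set $A$ satisfies
\begin{equation}\label{mod}
\E[\Theta(h)\one_A]\le\epsilon,\qquad\E[\bar h^2\one_{A^c}]\le\kappa^2\|h\|^2 .
\end{equation}
\end{definition}

Thus the adversary conceals $h$ on $A$, and what stays visible has relative size at most $\kappa$. For $\kappa=0$ this is a total variation modulus.

\section{General Lower Bound}\label{sec:lower}

In this section and the next, $\N$ has profile $T$ with constant $K$, and the noise ranges over $\cP(\N)$. The first lemma combines concealment on $A$ with ordinary Gaussian testing on $A^c$.

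\begin{lemma}[Two points]\label{lem:two}
Let $0\ne h\in\D$ and $t^2\le1/2$. Suppose that $\E[\Theta(h)\one_A]\le\epsilon/(8K^2)$ and $\E[\bar h^2\one_{A^c}]\le t^2$ for some set $A$. Then every estimator satisfies
\[
\sup\PP\big(\|\hat f-f^*\|\ge\|h\|/2\big)\ge\tfrac18e^{-4K^2nt^2}.
\]
\end{lemma}

The second is the usual consequence of Fano's inequality; compare \cite[Section 2]{LN}.

\begin{lemma}\label{lem:fano}
There is $c_1=c_1(K,c)>0$ such that every estimator satisfies
\[
\sup\PP\big(\|\hat f-f^*\|\ge c_1(\eta^*\wedge d)\big)>1/10.
\]
\end{lemma}

\begin{theorem}\label{thm:lower}
For every star-shaped class, with constants depending only on $K$ and $c$,
\[
\Risk(\F;\cP(\N))\ \gtrsim\ (\eta^*\wedge d)^2\vee\omega_0\Big(\frac{\epsilon}{8K^2}\Big)^2\ \gtrsim\ \big((\eta^*)^2\vee\Gamma(\epsilon)^2\big)\wedge d^2 .
\]
\end{theorem}

The proofs use only the laws $\gamma$ and $\nu_u$, and they corrupt only responses. Our rates are therefore unchanged if the adversary may not alter the covariates.

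\section{Minimax Rate under Conditional Noise Assumptions}\label{sec:cond}

\subsection{Upper Bound}

A \emph{comparison rule} is a family of scores $S_{f,g}(x,y)\in[-1,1]$, indexed by $f,g\in\F$, with $S_{g,f}=-S_{f,g}$. We write $f\succ g$ if $\sum_iS_{f,g}(X_i,Y_i)>0$. For $\theta\in(0,1]$, $\tau>0$ and $R\in\{1,\infty\}$, call the rule \emph{$(\Delta,\theta,\tau,R)$-accurate} if, for every admissible noise and adversary,
\[
\|f-g\|>\Delta\ \text{ and }\ \|f^*-f\|\le\theta\|f-g\|\quad\Longrightarrow\quad\PP(f\not\succ g)\le e^{-\tau n(\|f-g\|\wedge R)^2}.
\]
Set
\[
\ell=\lfloor\log_2(24/\theta)\rfloor+1,\qquad C_0=(8/\theta)\vee\sqrt{32\ell/\tau},\qquad\eta_0=C_0(\eta^*\vee n^{-1/2}).
\]

\begin{algorithm}[Sequential selection]\label{alg}
Let $r_j=2^{-j}d$. Let $J$ be the last $j\ge1$ with $r_j\ge\eta_0$, or $J=0$ if there is none. Fix $\hat f_0\in\F$. For $1\le j\le J$, fix an ordered maximal $\theta r_j/2$-separated set $\mathcal L_j\subset\F$. For $j=1,\dots,J$:
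\begin{enumerate}
\item Put $\mathcal S_j=\mathcal L_j\cap B(\hat f_{j-1},3r_j)$.
\item Let $\hat f_j$ be the first $f\in\mathcal S_j$ such that $f\succ g$ for all $g\in\mathcal S_j$ with $\|f-g\|\ge r_j/2$. If there is no such $f$, put $\hat f_j=\hat f_{j-1}$.
\end{enumerate}
Return $\hat f=\hat f_J$.
\end{algorithm}

The algorithm does not use $\Delta$. This is the source of the adaptation to $\epsilon$.

\begin{lemma}[Selection]\label{lem:select}
If the rule is $(\Delta,\theta,\tau,R)$-accurate and $\eta_0\le R$, then, with a universal constant,
\[
\E\|\hat f-f^*\|^2\lesssim(\eta_0\vee\Delta)^2+d^2e^{-\tau nR^2/8}.
\]
If $R=\infty$, then also $\PP(\|\hat f-f^*\|>r)\le2e^{-\tau nr^2/512}$ for all $r\ge16(\eta_0\vee\Delta)$.
\end{lemma}

We now choose the scores. Fix $\kappa\in(0,1)$, and let $h=f-g$ and $t=\kappa\|h\|$. If $\E\bar h^2\le t^2$, put $S_{f,g}=0$. Otherwise let $b$ be the smallest number in $(0,1]$ with
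\[
\E\big[\bar h^2\wedge b\,\Theta(h)\big]=t^2 .
\]
It exists because the left side is continuous in $b$, vanishes at $0$, and equals $\E\bar h^2$ at $1$. Define
\[
W=\frac{\bar h^2}{b}\wedge\Theta(h),\qquad a=\frac{W}{K\bar h},\qquad s=KT(\bar h),
\]
and
\begin{equation}\label{score1}
S_{f,g}(x,y)=a(x)\,\psi_{s(x)}\Big(\sgn h(x)\cdot\Big(y-\frac{f(x)+g(x)}2\Big)\Big),
\end{equation}
with $S_{f,g}=0$ where $h=0$. Since $as=W/\Theta(h)\le1$, this is a comparison rule. Where $h$ is small, the weight $a$ is proportional to $|h|$, as in least squares. Elsewhere it is capped according to the tails of the noise.

\begin{lemma}[Comparison]\label{lem:test1}
For every $\epsilon$, the rule \eqref{score1} is $(\Delta,\theta,\tau,\infty)$-accurate with
\[
\Delta=\omega_\kappa(16K\epsilon),\qquad\theta=\kappa/8,\qquad\tau=\kappa^2/(256K^2).
\]
\end{lemma}

Lemmas \ref{lem:select} and \ref{lem:test1}, together with \eqref{param} and $\|\hat f-f^*\|\le d$, give the following bound. It assumes nothing about the increments.

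\begin{theorem}\label{thm:upper}
For every star-shaped class and every $\kappa\in(0,1)$, one estimator satisfies, simultaneously for all $\epsilon$,
\[
\sup\E\|\hat f-f^*\|^2\lesssim_{\kappa,K}(\eta^*\wedge d)^2\vee\omega_\kappa(16K\epsilon)^2 .
\]
\end{theorem}

\subsection{The Exact Rate}

The relevant condition on $\F$ is that, for some $\Lambda\ge1$,
\begin{equation}\label{C}
\Theta(\|h\|)\le\Lambda\,\E\Theta(h)\qquad\text{for all }h\in\D .
\end{equation}
It says that no increment is much cheaper to conceal than a constant function of the same norm.

\begin{theorem}\label{thm:main}
Let $\F$ be star-shaped with $d\le M$, where $M\ge1$.
\begin{enumerate}
\item[(i)] If \eqref{C} holds, then for all $n\ge1$ and $\epsilon\in[0,1/2)$,
\begin{equation}\label{rate}
\Risk(\F;\cP(\N))\asymp\big((\eta^*)^2\vee\Gamma(\epsilon)^2\big)\wedge d^2 .
\end{equation}
The constants depend only on $K,c,\Lambda,M$. The rate is attained by an estimator that does not depend on $\epsilon$.
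\item[(ii)] Conversely, suppose that $\F$ is totally bounded and that \eqref{rate} holds with constants independent of $n$ and $\epsilon$. Then \eqref{C} holds for some $\Lambda$.
\end{enumerate}
\end{theorem}

To compare with \cite{LN}, consider the small-ball condition that, for some $\lambda\in(0,1]$,
\begin{equation}\label{sb}
\|h\|_1\ge\lambda\|h\|\qquad\text{for all }h\in\D .
\end{equation}

\begin{lemma}\label{lem:suff}
(a) For $\N_2$, the case $q=2$ of \eqref{bern} implies \eqref{C} with $\Lambda=4L\vee2$.
(b) For every profile, \eqref{sb} implies \eqref{C} with $\Lambda=16/\lambda^4$.
(c) Condition \eqref{sg} implies \eqref{sb} with $\lambda=1/(4L_{\rm sg}^2)$.
\end{lemma}

Condition \eqref{bern} also forces $d^2\le L$, so Theorem \ref{thm:main} contains the first theorem of \cite{LN}. The inclusion is strict: the segment generated by a function in $L_2\setminus L_4$ satisfies \eqref{sb} but not \eqref{bern}.

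\subsection{Arbitrary Star-Shaped Classes}

Without \eqref{C}, Theorems \ref{thm:lower} and \ref{thm:upper} differ in that one involves $\omega_0$ and the other $\omega_\kappa$. For Gaussian tail bounds, which is the form of guarantee proved in \cite{LN}, the correct quantity is $\omega_\kappa$. Let $\rho_{n,\epsilon}(\kappa)$ be the infimum of the $\rho\ge0$ for which some estimator satisfies
\[
\sup\PP(\|\hat f-f^*\|>r)\le\tfrac1{10}e^{-\kappa^2nr^2}\qquad\text{for all }r\ge\rho .
\]

\begin{theorem}\label{thm:tail}
For every star-shaped class, all $n$ and $\epsilon$, and $0<\kappa\le1/d$,
\[
c_1(\eta^*\wedge d)\vee\tfrac13\,\omega_{\kappa/(6K)}\Big(\frac\epsilon{8K^2}\Big)\ \le\ \rho_{n,\epsilon}(\kappa)\ \le\ C(\eta^*\wedge d)\vee16\,\omega_{512K\kappa}(16K\epsilon),
\]
where $C$ depends only on $\kappa$ and $K$.
\end{theorem}

One might hope that the expected risk always equals the lower bound in Theorem \ref{thm:lower}, or at least that some other modulus describes it. Both hopes fail, already for uniformly bounded classes and Gaussian noise.

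\begin{proposition}\label{prop:nogo}
Let the design be uniform on $[0,1]$, the noise $N(0,1)$, and $\epsilon=n^{-1/2}$. For all large $n$ there are star-shaped classes $\F_1,\F_2$ of functions bounded by $1$ such that:
\begin{enumerate}
\item[(i)] the set of laws of $h(X)$, $h\in\F_i-\F_i$, is the same for $i=1,2$;
\item[(ii)] $(\eta^*)^2\asymp n^{-3/4}$ for both classes;
\item[(iii)] the minimax risk is of order $n^{-3/4}$ for $\F_1$ and of order $n^{-1/2}$ for $\F_2$.
\end{enumerate}
\end{proposition}

By (i), the two classes share the diameter and all the moduli $\omega_\kappa$. Thus Theorem \ref{thm:lower} is sharp for $\F_1$ and Theorem \ref{thm:upper} is sharp for $\F_2$, and the gap between them cannot be closed in terms of these quantities.

\section{Minimax Rate under Sub-Gaussian and Marginal Moment Assumptions}\label{sec:marg}

In this section $\N$ is $\N_k$ or $\N_{\rm sg}$. Let $\cP^{\rm mar}(\N)$ consist of the noise distributions with $\E[\xi\mid X]=0$ whose \emph{marginal} law lies in $\N$. The conditional variance may now be unbounded.

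\subsection{Lower Bound}

Since $\cP(\N)\subset\cP^{\rm mar}(\N)$, Theorem \ref{thm:lower} applies to $\cP^{\rm mar}(\N)$. The family $\cP^{\rm sg}$ is contained in $\cP^{\rm mar}(\N_{\rm sg})$. By the last assertion of Lemma \ref{lem:noise}, it contains every noise distribution used to prove Theorem \ref{thm:lower} for $\N_{\rm sg}$. Hence every star-shaped class satisfies
\begin{equation}\label{sglower}
\Risk(\F;\cP^{\rm sg})\gtrsim\big((\eta^*)^2\vee\epsilon^2\log(e/\epsilon)\big)\wedge d^2 .
\end{equation}

\subsection{Upper Bound}

The extra logarithm in \eqref{gap} comes from multiplying sub-Gaussian noise by a sub-Gaussian increment. Because the noise is conditionally centered, any other function of $X$ may serve as the multiplier. Under \eqref{sb}, a bounded multiplier retains a fixed share of the signal.

For $h=f-g\ne0$, put
\[
\beta=\frac{\lambda\|h\|}2,\qquad\varrho=\|h\|\vee1,\qquad v=\frac{\lambda^3}8(\|h\|\wedge1),\qquad K'=\frac{2K}\lambda,
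\]
and define
\begin{equation}\label{score2}
S_{f,g}(x,y)=\frac{\one\{|h(x)|\ge\beta\}}{s\varrho}\,\psi_{s\varrho}\Big(\sgn h(x)\cdot\Big(y-\frac{f(x)+g(x)}2\Big)\Big).
\end{equation}
The level $s$ may be either of
\[
s_-=K'T(v),\qquad s_+=\frac v{16\epsilon}\wedge\frac{K'}v .
\]
The first does not involve $\epsilon$, and the second does not involve $T$.

\begin{lemma}\label{lem:test2}
Assume \eqref{sb}, and let the noise range over $\cP^{\rm mar}(\N)$. If $\Delta:=256K\lambda^{-4}\Gamma(\epsilon)\le1$, then for either choice of $s$ the rule \eqref{score2} is $(\Delta,\lambda^3/64,\lambda^7/(2^{15}K),1)$-accurate.
\end{lemma}

\begin{theorem}\label{thm:marg}
Let $\F$ be star-shaped and satisfy \eqref{sb}.
\begin{enumerate}
\item[(i)] There is $c_2=c_2(\lambda,K)>0$ such that, if $\eta^*\vee\epsilon\le c_2$, then
\[
\Risk(\F;\cP^{\rm mar}(\N))\lesssim_{\lambda,K}\Big[\big((\eta^*)^2\vee\Gamma(\epsilon)^2\big)\wedge d^2\Big]+d^2e^{-c_2n}.
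\]
\item[(ii)] If $d\le M$, then \eqref{rate} holds for $\cP^{\rm mar}(\N)$, for all $n\ge1$ and $\epsilon\in[0,1/2)$, with constants depending only on $\lambda,K,c,M$. Likewise,
\[
\Risk(\F;\cP^{\rm sg})\asymp\big((\eta^*)^2\vee\epsilon^2\log(e/\epsilon)\big)\wedge d^2 .
\]
\end{enumerate}
The upper bounds are attained by an estimator that does not depend on $\epsilon$. They are also attained by one that uses $\epsilon$ but depends on $\N$ only through $K$.
\end{theorem}

By Lemma \ref{lem:suff}(c), part (ii) covers every class to which \eqref{gap} applies. Part (i) needs no prescribed bound on $d$. A term of the form $d^2e^{-Cn}$ is then unavoidable, by the Bernoulli-design example in \cite[Section 4]{LN}.

\section{Examples}\label{sec:ex}

Here $c$ is a sufficiently large constant, as in \cite{LN}.

\subsection{Sparse linear and low-rank trace regression}

Let $X\in\mathbb R^p$ be isotropic, and let $\F=\{x\mapsto x^\top\beta:\|\beta\|_0\le s,\ \|\beta\|_2\le d/2\}$ with $d\le M$. Suppose that $\E|X^\top v|\ge\lambda\|v\|_2$ for all $2s$-sparse $v$. No moment of $X$ beyond the second is needed. The entropy calculation in \cite[Section 5.1]{LN} uses only isotropy, so Theorems \ref{thm:main} and \ref{thm:marg} give
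\[
\Risk\asymp\Big(\frac{s\log(ep/s)}n\vee\Gamma(\epsilon)^2\Big)\wedge d^2
\]
for each of our noise families. For $m_1\times m_2$ matrices of rank at most $r$, assume the analogous condition on matrices of rank at most $2r$. By \cite[Section 5.2]{LN}, the same formula holds with $r(m_1+m_2-r)$ in place of $s\log(ep/s)$.

\subsection{H\"older and Sobolev smooth regression}\label{sec:smooth}

Let $X$ be uniform on $[0,1]^m$. We consider two classes and assign an exponent $\zeta$ to each:
\begin{itemize}
\item the unit H\"older ball of order $\alpha>0$, as in \cite[Section 5.3]{LN}, with $\zeta=2\alpha/(2\alpha+m)$;
\item the periodic Sobolev ball $\{\sum_{j\in\mathbb Z^m}(1+|j|^2)^\alpha|f_j|^2\le1\}$, where $f_j$ are the Fourier coefficients and $\alpha>m/2$, with $\zeta=1-m/(2\alpha)$.
\end{itemize}
These classes violate \eqref{sb}. Nevertheless Theorems \ref{thm:lower} and \ref{thm:upper} match for them.

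\begin{corollary}\label{cor:smooth}
Let $r_\epsilon\in[0,1]$ solve $r^{2-2\zeta}\Theta(r^\zeta)=\epsilon$. For both classes, all $n$ and all $\epsilon\in[0,1/2)$,
\[
\Risk(\F;\cP(\N))\asymp_{\alpha,m,K,c}n^{-2\alpha/(2\alpha+m)}\vee r_\epsilon^2 .
\]
For Gaussian noise, $\N_{\rm sg}$ and $\N_k$, respectively, $r_\epsilon^2$ is of order
\[
\epsilon^{\frac2{2-\zeta}},\qquad\big(\epsilon\sqrt{\log(e/\epsilon)}\big)^{\frac2{2-\zeta}},\qquad\epsilon^{\frac{2(k-1)}{2(k-1)-\zeta(k-2)}} .
\]
\end{corollary}

With Gaussian noise, the contamination term is therefore $\epsilon^{(2\alpha+m)/(\alpha+m)}$ for H\"older balls and $\epsilon^{4\alpha/(2\alpha+m)}$ for Sobolev balls. The upper bound in \cite{LN} is $\epsilon$ for the H\"older ball. The H\"older case $\alpha=1$ shows that, for a known design and Gaussian noise, the lower bound of \cite{ZW} is attained with no logarithmic loss.

\begin{remark*}
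It is noted in \cite{LN} that their method does not reach the term $\epsilon^2$ stated for Sobolev balls in \cite[Theorem 3.1]{Gao}. No method can. For Gaussian noise, our lower bound comes from two models at total variation distance at most $\epsilon$. Such models are also indistinguishable under Huber contamination of the pairs \cite[Theorem 5.1]{CGR}. So that bound cannot hold with a constant independent of $\epsilon$. There is no conflict with \cite{Du}, where the design is a fixed grid and the outliers cannot be concentrated in one region.
\end{remark*}

\section{Discussion}\label{sec:disc}

\subsection{Summary}

The rate $((\eta^*)^2\vee\Gamma(\epsilon)^2)\wedge d^2$ holds across noise classes from finite variance to Gaussian, and \eqref{C} describes its scope. In the sub-Gaussian case it has exactly one logarithm. Beyond \eqref{C}, the modulus $\omega_\kappa$ governs Gaussian tail bounds for every star-shaped class, and it gives the expected risk whenever it is comparable to $\omega_0$.

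\subsection{Future Research Directions}

We do not give the expected risk of every star-shaped class. By Proposition \ref{prop:nogo}, a formula for it needs more information than $\eta^*$ and the laws of the increments. The classes in that proposition are not convex, and we do not know a formula for all convex classes. Our estimator also requires the design to be known, and it is not computationally efficient.

\appendix

\section{Proof of Section \ref{sec:not}}

\subsection{Proof of Lemma \ref{lem:noise}}

In (a), clipping causes no bias, and we take $\nu_u=\gamma=N(0,1)$.

\emph{Condition (N1) in (b) and (c).} For centered $\xi$ and $q\ge1$,
\[
|\E\psi_s(\xi)|\le\E(|\xi|-s)_+\le s^{1-q}\,\E|\xi|^q .
\]
In (b), the choice $q=k$ gives the bound $K^{1-k}u\le u/16$. In (c), take $q=2+\lceil\log(1/u)\rceil\le3T(u)^2$. Using $\sqrt q\le2^{q-1}$ and $K\ge64L_\xi^2$, the bound is at most
\[
L_\xi\sqrt q\,(2L_\xi/K)^{q-1}\le L_\xi(4L_\xi/K)^{q-1}\le e^{-(q-2)}/16\le u/16 .
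\]

\emph{Condition (N2) in (b) and (c).} Put $\nu_0=\gamma$. For $0<|u|\le1/K$ and a constant $b\in[1,K]$ chosen below, put
\[
p=b\,\Theta(u)\le b/K,\qquad z=\sgn(u)\,T(|u|)/b .
\]
The law $(1-p)\gamma+p\delta_z$ has mean $pz=u$. Let $\nu_u$ be its translate by $-u$. Then $\nu_u$ is centered and $\TV(\nu_u*\delta_u,\gamma)\le p\le K\Theta(u)$. For $\xi\sim\nu_u$ and $q\ge2$,
\begin{equation}\label{mom}
\|\xi\|_q\le\|\gamma\|_q+b^{-1/2}\,\Theta(u)^{1/q}\,T(|u|)+1/K ,
\end{equation}
where $\|\gamma\|_q$ is the $L_q$ norm of a variable with law $\gamma$. Let $G$ be standard Gaussian.

In (b), take $\gamma=N(0,1/(16k))$ and $b=4$. We have $\|G\|_k\le\sqrt k$ and $\Theta(u)^{1/k}T(|u|)=1$. So \eqref{mom} gives $\|\xi\|_k\le1/4+1/2+1/16\le1$.

In (c), take $\gamma=N(0,1/4)$ and $b=400$. For integers $q\ge2$ we have $\|G\|_q\le\sqrt{q/2}$. This is direct for $q=2,3$. It follows for $q\ge4$ by induction, from $\E|G|^q=(q-1)\E|G|^{q-2}$ and $(1+2/(q-2))^{(q-2)/2}\ge2$. Also
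\[
\Theta(u)^{1/q}T(|u|)\le\sup_{y>0}e^{(1-y)/q}\sqrt y\le\sqrt{q/2}.
\]
So \eqref{mom} gives $\|\xi\|_q\le0.6\sqrt{q/2}\le0.43\sqrt q$, and $\nu_u\in\N_{\rm sg}$. Moreover $p\le0.1$, so $\|\xi\|_2\ge\sqrt{0.9}/2\ge0.43$. Both bounds hold for $\gamma$ and are preserved by mixing. This proves the last assertion, whose case $q=1$ is trivial. \qed

\section{Proof of Section \ref{sec:lower}}

\subsection{Proof of Lemma \ref{lem:two}}

Write $h=f-g$ with $f,g\in\F$. In model $0$, $f^*=g$, the noise is $\gamma$, and nothing is corrupted. In model $1$, $f^*=f$. Its noise at $x$ is $\nu_{h(x)}$ if $x\in A$ and $|h(x)|\le1/K$, and is $\gamma$ otherwise.

For $x\in A$, the two conditional laws of the response are within $K^2\Theta(h(x))$ in total variation. This follows from (N2) if $|h(x)|\le1/K$, and from $K^2\Theta(h(x))\ge1$ otherwise.

Give the two models the same covariates. For each $i$ with $\tilde X_i\in A$, couple the two responses maximally, independently over $i$. Let $N$ be the number of these pairs that differ. The adversary in model $1$ draws the partner responses from their conditional law given its sample, and substitutes them if $N\le\epsilon n$. This is admissible.

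The set $A'=A^c\cap\{|h|>1\}$ has probability at most $t^2\le1/2$. Let $E_0$ be the event that no covariate lies in $A'$. Then $\PP(E_0)\ge(1-t^2)^n\ge e^{-2nt^2}$. Put $Q=\sum_{i:\tilde X_i\notin A}h(\tilde X_i)^2$. Given $E_0$, the law of each covariate is at most $2\PP_X$. Hence
\[
\E[N\mid E_0]\le\epsilon n/4,\qquad\E[Q\mid E_0]\le2nt^2 .
\]
By Markov's inequality, the event $E_1=E_0\cap\{N\le\epsilon n\}\cap\{Q\le8nt^2\}$ has probability at least $\frac12e^{-2nt^2}$.

Condition on the covariates and on the coupled pairs. On $E_1$, the observed samples agree at all indices with $\tilde X_i\in A$. The other responses form Gaussian vectors whose means are at squared distance $Q$ and whose coordinates are independent with variance at least $K^{-2}$. The Hellinger affinity of these two laws is at least $e^{-K^2Q/8}$. The two error probabilities of any test sum to at least half the squared affinity, hence to at least $\frac12e^{-2K^2nt^2}$.

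No estimate is at distance less than $\|h\|/2$ from both $f$ and $g$. So the two unconditional probabilities of an error of at least $\|h\|/2$ sum to at least $\frac14e^{-(2+2K^2)nt^2}$. The lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:fano}}

Suppose first that $n(\eta^*)^2\ge8\log2$, and put $\eta=\eta^*/(2K)$. Some $\eta'>\eta^*/\sqrt2$ satisfies $H(\eta')\ge n\eta'^2$, so $H(\eta)>n(\eta^*)^2/2$. Choose a finite $\eta/c$-separated subset of some $\F\cap B(f,\eta)$ whose log-cardinality is at least $n(\eta^*)^2/2$. Draw $f^*$ uniformly from it, with noise $\gamma$ and no corruption. The mutual information between $f^*$ and the sample is at most $nK^2\eta^2/2=n(\eta^*)^2/8$. By Fano's inequality, the error is at least $\eta/(2c)$ with probability at least $1/2$.

If $n(\eta^*)^2<8\log2$, apply Lemma \ref{lem:two} with $A=\emptyset$ and $\|h\|=t=(d/2)\wedge(20K^2n)^{-1/2}$. Then $t\gtrsim_K\eta^*\wedge d$, and $\frac18e^{-1/5}>\frac1{10}$. \qed

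\subsection{Proof of Theorem \ref{thm:lower}}

Lemma \ref{lem:two} with $t=0$ gives $\Risk\ge\omega_0(\epsilon/(8K^2))^2/32$. Together with Lemma \ref{lem:fano}, this is the first inequality. For the second, let $\epsilon>0$ and take $h\in\D$ of norm $t=(d/2)\wedge(\Gamma(\epsilon)/(16K^2))$. By \eqref{P2} and \eqref{P1},
\[
\E\Theta(h)\le2\Theta(t)\le\epsilon/(8K^2).
\]
Hence $\omega_0(\epsilon/(8K^2))\ge t$. \qed

\section{Proof of Section \ref{sec:cond}}

\subsection{Proof of Lemma \ref{lem:select}}

\emph{Counting.} For $\rho\ge2\eta^*$ we have $H(\rho)\le H(2\eta^*)<4n(\eta^*)^2$. So for $f\in\F$, the set $\F\cap B(f,\rho)$ is covered by at most $e^{4n(\eta^*)^2}$ balls of radius $\rho/c$ with centers in $\F$.

For $j\le J$ we have $\theta r_j/4\ge2\eta^*$. We may therefore iterate this covering until the radius falls below $\theta r_j/4$. Each ball then contains at most one point of $\mathcal L_j$. Starting from radius $d$ shows that $\mathcal L_j$ is finite. Starting from radius $6r_j$ takes at most $\ell$ steps, so for every $f\in\F$,
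\begin{equation}\label{count}
\log|\mathcal L_j\cap B(f,6r_j)|\le4\ell n(\eta^*)^2\le\tau n(r_j\wedge R)^2/8 .
\end{equation}

\emph{One step.} Fix nonrandom points $f_j^\circ\in\mathcal L_j$ within $\theta r_j/2$ of $f^*$. Let $G_j$ be the event that $f_j^\circ\succ g$ for all $g\in\mathcal L_j$ with $r_j/2\le\|g-f_j^\circ\|\le6r_j$. Let $j^*$ be the last $j\in\{1,\dots,J\}$ with $r_j>2\Delta$, or $j^*=0$ if there is none. Then $r_{j^*}\le2\eta_0\vee4\Delta$. For $1\le j\le j^*$, accuracy, \eqref{count} and a union bound give
\[
\PP(G_j^c)\le e^{-\tau n(r_j\wedge R)^2/8}.
\]

Suppose that $G_j$ holds and $\|\hat f_{j-1}-f^*\|\le r_{j-1}$. Then $f_j^\circ\in\mathcal S_j\subset B(f_j^\circ,6r_j)$, so $f_j^\circ$ qualifies in step 2. A point $f\in\mathcal S_j$ with $\|f-f_j^\circ\|\ge r_j/2$ does not qualify, because $f_j^\circ\succ f$ excludes $f\succ f_j^\circ$. Hence $\|\hat f_j-f^*\|\le r_j$.

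\emph{Conclusion.} We always have $\|\hat f_0-f^*\|\le r_0$ and $\|\hat f_i-\hat f_{i-1}\|\le3r_i$. So $\|\hat f-f^*\|\le4r_j$ on $G_1\cap\dots\cap G_j$, for every $0\le j\le J$. Splitting according to the first event that fails,
\[
\E\|\hat f-f^*\|^2\le16r_{j^*}^2+64\sum_{j=1}^{j^*}r_j^2e^{-\tau n(r_j\wedge R)^2/8}.
\]
Since $\tau n\eta_0^2\ge32$, the terms with $r_j\le R$ sum to $O(1/(\tau n))=O(\eta_0^2)$. The others sum to at most $d^2e^{-\tau nR^2/8}$.

Now let $R=\infty$ and $16(\eta_0\vee\Delta)\le r<d$; for $r\ge d$ there is nothing to prove. Choose $j$ with $4r_j\le r<8r_j$. Then $1\le j\le j^*$, and
\[
\PP(\|\hat f-f^*\|>r)\le\sum_{i\le j}e^{-\tau nr_i^2/8}\le2e^{-\tau nr_j^2/8}\le2e^{-\tau nr^2/512}.\qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:test1}}

We record two facts, both of which are used again in Appendix \ref{app:marg}. First, for $0\le y\le s$ and real $z,w$,
\begin{equation}\label{clip}
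\psi_s(y+z+w)\ge\psi_s(z)+y\one\{|z|\le s-y\}-|w| .
\end{equation}
Second, suppose that on a clean observation $S_{f,g}\ge S'$, where $|S'|\le1$. Then, for $x>0$,
\begin{equation}\label{bernst}
\E S'\ge2x,\quad\E S'^2\le V,\quad2\epsilon\le x\le V\quad\Longrightarrow\quad\PP(f\not\succ g)\le e^{-nx^2/(4V)}.
\end{equation}
Indeed, the adversary changes the sum of the scores by at most $2\epsilon n$. So $f\not\succ g$ forces the clean average of $S'$ to be at most $x$. By Bernstein's inequality, this has probability at most $\exp(-nx^2/(2V+4x/3))$.

Let $\|h\|>\omega_\kappa(16K\epsilon)$, and let $w=f^*-f$ satisfy $\|w\|\le t/8$. Then \eqref{mod}, with $16K\epsilon$ in place of $\epsilon$, fails for every set $A$. The choice $A=\emptyset$ shows that $\E\bar h^2>t^2$, so $b$ is defined. Put $\mu=\E W=t^2/b$. The set $A=\{\Theta(h)\le\bar h^2/b\}$ satisfies
\[
\E[\bar h^2\one_{A^c}]\le b\mu=t^2,\qquad\E[\Theta(h)\one_A]\le\mu .
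\]
Therefore $\mu>16K\epsilon$. Since $W^2/\bar h^2\le W/b$, we also have
\begin{equation}\label{anorm}
\|a\|^2\le\frac{\mu}{K^2b}=\frac{\mu^2}{K^2t^2},\qquad\E[a|w|]\le\|a\|\,\|w\|\le\frac{\mu}{8K}.
\end{equation}

Write $\varsigma=\sgn h$. On a clean observation, the argument of $\psi_s$ in \eqref{score1} is $|h|/2+\varsigma\xi+\varsigma w$. So
\[
S_{f,g}\ge S':=a\,\psi_s(\bar h/2+\varsigma\xi+\varsigma w).
\]
As $s\ge4$, Chebyshev's inequality gives $\PP(|\xi|\le s-\frac12\mid X)\ge\frac78$. By (N1), $|\E[\psi_s(\xi)\mid X]|\le\bar h/16$. Using \eqref{clip}, \eqref{anorm} and $a\bar h=W/K$,
\[
\E S'\ge\Big(\frac7{16}-\frac1{16}\Big)\E[a\bar h]-\E[a|w|]\ge\frac\mu{4K}.
\]
Next, $|S'|\le a(\frac12+|\xi|)+(a|w|\wedge1)$. Since $\E[\xi^2\mid X]\le1$ and $\mu\le\mu/b=\mu^2/t^2$,
\[
\E S'^2\le\tfrac92\|a\|^2+2\E[a|w|]\le\mu^2/t^2 .
\]
Apply \eqref{bernst} with $x=\mu/(8K)$ and $V=\mu^2/t^2$. The exponent is $nt^2/(256K^2)$, as required. \qed

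\subsection{Proof of Theorem \ref{thm:main}}

(i) The lower bound is Theorem \ref{thm:lower}. For the upper bound, use Theorem \ref{thm:upper} with $\kappa=1/(4\Lambda M)$. Let $h\ne0$ and $A$ satisfy \eqref{mod} with $16K\epsilon$ in place of $\epsilon$. Put $v=\|h\|/M\le1$ and $t=\kappa\|h\|=v/(4\Lambda)$. By \eqref{P2} and \eqref{P1},
\[
\E[\Theta(h)\one_{A^c}]\le2\Theta(t)\le\frac{\Theta(v)}{2\Lambda}.
\]
Now \eqref{C} gives $\Theta(v)\le\Theta(\|h\|)\le16K\Lambda\epsilon+\Theta(v)/2$, so $\Theta(v)\le32K\Lambda\epsilon$. By \eqref{P1}, $v\le32K\Lambda\Gamma(\epsilon)$. Hence
\[
\omega_\kappa(16K\epsilon)\le\big(32K\Lambda M\,\Gamma(\epsilon)\big)\wedge d .
\]

(ii) Total boundedness makes $H$ finite everywhere, so $\eta^*\to0$ as $n\to\infty$. Thus for some $C\ge1$ we have $\limsup_n\Risk\le C^2\Gamma(\epsilon)^2$ for all $\epsilon<1/2$. Given $0\ne h\in\D$, put $\epsilon=8K^2\E\Theta(h)$.

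If $\epsilon\ge1/2$, then $\Theta(\|h\|)\le1\le2\epsilon$. Otherwise Lemma \ref{lem:two} with $t=0$ gives $\Risk\ge\|h\|^2/32$ for all $n$. So $\|h\|\le6C\,\Gamma(\epsilon)$, and \eqref{P1} yields $\Theta(\|h\|)\le36C^2\epsilon$. In both cases \eqref{C} holds with $\Lambda=288C^2K^2$. \qed

\subsection{Proof of Lemma \ref{lem:suff}}

(a) Here $\Theta(u)=\bar u^2$. With $U^2=2L\vee1$, we have $\E[h^2\one\{|h|>U\}]\le\|h\|_4^4/U^2\le\|h\|^2/2$. Hence
\[
\|h\|^2\le2\E[h^2\one\{|h|\le U\}]\le2U^2\E\bar h^2 .
\]

(b) By Cauchy--Schwarz, $\lambda\|h\|\le\|h\|_1\le\lambda\|h\|/2+\|h\|\,\PP_X(|h|\ge\lambda\|h\|/2)^{1/2}$. So
\begin{equation}\label{pz}
\PP_X(|h|\ge\lambda\|h\|/2)\ge\lambda^2/4 .
\end{equation}
By \eqref{P1}, $\E\Theta(h)\ge(\lambda^2/4)\Theta(\lambda\|h\|/2)\ge(\lambda^4/16)\Theta(\|h\|)$.

(c) H\"older's inequality gives $\|h\|^3\le\|h\|_1\|h\|_4^2\le4L_{\rm sg}^2\|h\|_1\|h\|^2$. \qed

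\subsection{Proof of Theorem \ref{thm:tail}}

The first lower bound is Lemma \ref{lem:fano}. For the second, let $h\ne0$ satisfy \eqref{mod} with parameters $\kappa/(6K)$ and $\epsilon/(8K^2)$. Apply Lemma \ref{lem:two} with $t=\kappa\|h\|/(6K)$; here $t^2\le1/2$ because $\kappa d\le1$. For $r=\|h\|/3$, every estimator has
\[
\sup\PP(\|\hat f-f^*\|>r)\ge\tfrac18e^{-\kappa^2nr^2}.
\]
So $\rho_{n,\epsilon}(\kappa)\ge\|h\|/3$.

For the upper bound, note that $\rho_{n,\epsilon}(\kappa)\le d$, and put $\kappa'=512K\kappa$. If $\kappa'\ge1$, then $\omega_{\kappa'}=d$ and we are done. Otherwise use the rule \eqref{score1} with parameter $\kappa'$. Then $\tau=1024\kappa^2$ and $\Delta=\omega_{\kappa'}(16K\epsilon)$. For $r\ge16(\eta_0\vee\Delta)$, Lemma \ref{lem:select} gives the tail bound $2e^{-2\kappa^2nr^2}$. For such $r$ we have $\kappa^2nr^2\ge8$, because $\tau n\eta_0^2\ge32$. So the bound is at most $\frac1{10}e^{-\kappa^2nr^2}$. Conclude with \eqref{param}. \qed

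\subsection{Proof of Proposition \ref{prop:nogo}}

Put $a=\epsilon^{3/4}$ and $D=[0,\epsilon/8)$. Let $e_1,e_2,\dots$ be functions that vanish on $D$ and are independent symmetric signs under the uniform law on $D^c$. For a set $I$ of positive integers, let
\[
g_j=ae_j+\one\{j\in I\}\one_D,\qquad\F_I=\{\theta g_j:\theta\in[0,1],\ j\ge1\}.
\]
Take $I=\{1,2\}$ for $\F_1$, and the odd integers for $\F_2$.

(i) The law of $\theta g_j-\theta'g_l$ depends only on $\theta$, on $\theta'$, on whether $j=l$, and on which of $j,l$ lie in $I$. Every such pattern occurs in both classes.

(ii) For $\eta\le a/2$, the points $\eta e_j/\|e_j\|$ with $j\notin I$ lie in the class and are $\sqrt2\eta$ apart. So $H(\eta)=\infty$. For $\eta\ge4ca$, restrict an $\eta/c$-separated subset of a ball of radius $\eta$ to $D$. This gives an $\eta/(2c)$-separated subset of a segment of length $2\eta$, so $H(\eta)\le\log(4c+1)$. Since $na^2\to\infty$, we get $a/2\le\eta^*\le4ca$ for large $n$. Finally, $a^2=n^{-3/4}$.

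(iii) \emph{The class $\F_1$.} The lower bound follows from (ii) and Theorem \ref{thm:lower}. For the upper bound, let $f^*=\theta g_l$, and put $\theta_j=\theta\one\{l=j\}$ for $j=1,2$. On clean data, $e_j(X)\sgn Y$ has mean
\[
(1-\epsilon/8)\big(2\Phi(a\theta_j)-1\big),
\]
where $\Phi$ is the standard normal distribution function. As a function of $\theta_j\in[0,1]$, this mean has slope at least $a/4$. The corrupted sample average estimates it with root mean square error at most $n^{-1/2}+2\epsilon=3\epsilon$. Projecting onto the range of that function and inverting gives $\hat\theta_j\in[0,1]$ with root mean square error at most $12\epsilon/a$. The estimator $((\hat\theta_1+\hat\theta_2)\wedge1)g_1$ has risk at most
\[
(24\epsilon/a)^2\epsilon/8+4a^2\lesssim\epsilon^{3/2}=n^{-3/4}.
\]

\emph{The class $\F_2$.} The upper bound is $d^2\lesssim\epsilon$. For the lower bound, let $Q_0$ and $Q_j$ be the laws of the clean sample with regression functions $0$ and $ae_j$. When $f^*=g_j$ with $j$ odd, let the adversary subtract $1$ from the responses with covariate in $D$, provided there are at most $\epsilon n$ of them. By Markov's inequality, the observed law is within $1/8$ of $Q_j$ in total variation.

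Let $\bar Q$ be the average of $Q_j$ over $N$ odd indices. Then
\[
1+\chi^2(\bar Q\,\|\,Q_0)=\frac1{N^2}\sum_{j,l}\big(\E e^{a^2e_je_l}\big)^n\le\frac{e^{na^2}}N+\cosh(a^2)^n\le\frac{e^{na^2}}N+e^{na^4/2}.
\]
Since $na^4=n^{-1/2}$, taking $n$ and then $N$ large gives $\TV(\bar Q,Q_0)\le1/8$. So the two error probabilities of any test between $f^*=0$ and this mixture sum to at least $3/4$. Apply this to the test that rejects when $\|\hat f\one_D\|\ge\|\one_D\|/2$. Whenever it errs, the squared loss is at least $\epsilon/32$. The risk is therefore at least $3\epsilon/256$. \qed

\section{Proof of Section \ref{sec:marg}}\label{app:marg}

\subsection{Proof of Lemma \ref{lem:test2}}

Let $\|h\|>\Delta$, and let $w=f^*-f$ satisfy $\|w\|\le\lambda^3\|h\|/64$. Put $p=\lambda^2/4$ and $A=\{|h|\ge\beta\}$. Then $\PP_X(A)\ge p$ by \eqref{pz}. Also $v=p\beta/\varrho$ and $\|w\|\le p\beta/8$.

Since $\|h\|\wedge1\ge\Delta$, we have $v\ge16K'\Gamma(\epsilon)$. So $\Theta(v)\ge16K'\epsilon$ by \eqref{P1}. Together with $T(v)\le1/v$, this shows that $s_-\le s_+$. We treat any $s\in[s_-,s_+]$.

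With $\varsigma=\sgn h$, a clean observation satisfies
\[
S_{f,g}\ge S':=\frac{\one_A}{s\varrho}\,\psi_{s\varrho}(\beta/2+\varsigma\xi+\varsigma w).
\]
We have $\beta/2\le\varrho/4$ and $s\ge K'\ge4/\sqrt p$. Chebyshev's inequality gives $\PP(|\xi|>s\varrho-\beta/2)\le p/8$. Conditional centering and Lemma \ref{lem:noise} give
\[
\E\big|\E[\psi_{s\varrho}(\xi)\mid X]\big|\le\E(|\xi|-s\varrho)_+\le v/16\le p\beta/16 .
\]
By \eqref{clip},
\[
\E S'\ge\frac1{s\varrho}\Big(\frac{7p\beta}{16}-\frac{p\beta}{16}-\frac{p\beta}8\Big)=\frac v{4s}.
\]
Moreover,
\[
\E S'^2\le\frac{(\beta/2+1+\|w\|)^2}{(s\varrho)^2}\le\frac4{s^2}\le\frac{K'}{s^2}.
\]
Take $x=v/(8s)$ and $V=K'/s^2$. The inequality $s\le s_+$ gives $2\epsilon\le x\le V$. So \eqref{bernst} applies, with exponent
\[
\frac{nv^2}{256K'}=\frac{\lambda^7n(\|h\|\wedge1)^2}{2^{15}K}.\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:marg}}

Run Algorithm \ref{alg} with the rule \eqref{score2}. The choices $s_-$ and $s_+$ give the two estimators in the statement.

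(i) Choose $c_2\le(\tau/8)\wedge C_0^{-1}$ so small that $\epsilon\le c_2$ implies $\Delta\le1$. This is possible because $\Gamma(\epsilon)\le\sqrt\epsilon$. If $n<C_0^2$, then $d^2\lesssim d^2e^{-c_2n}$ and the bound is trivial. Otherwise $\eta_0\le1$. The bound then follows from Lemmas \ref{lem:select} and \ref{lem:test2}, \eqref{param}, and $\|\hat f-f^*\|\le d$.

(ii) The lower bounds are Theorem \ref{thm:lower} and \eqref{sglower}. If $\eta^*\vee\epsilon>c_2$, then $\eta^*\vee\Gamma(\epsilon)>c_2$. Since $d\le M$, the claimed rate is then of order $d^2$, which any estimator attains. Otherwise use (i), noting that \eqref{param} gives
\[
d^2e^{-c_2n}\le d^2\wedge\frac{M^2}{c_2n}\lesssim(\eta^*\wedge d)^2 .
\]
The upper bound for $\cP^{\rm sg}$ follows from $\cP^{\rm sg}\subset\cP^{\rm mar}(\N_{\rm sg})$. \qed

\section{Proof of Section \ref{sec:ex}}

\subsection{Proof of Corollary \ref{cor:smooth}}

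Both classes have $d\asymp1$ and $(\eta^*)^2\asymp n^{-2\alpha/(2\alpha+m)}$. For the H\"older ball this is shown in \cite[Section 5.3]{LN}. The Sobolev ball has the classical metric entropy of order $\eta^{-m/\alpha}$, and it contains a Euclidean ball of radius $\eta$ whose dimension is of the same order. So $H(\eta)\asymp\eta^{-m/\alpha}$ for small $\eta$.

Put $\Xi(r)=r^{2-2\zeta}\Theta(r^\zeta)$. By \eqref{P1}, $\Xi(\theta r)\le\theta\,\Xi(r)$ for $\theta,r\in(0,1]$. For $r\in(0,1]$, define $w_r$ by $w_r^m=r^{2-2\zeta}$. Let $\alpha'=\alpha$ in the H\"older case and $\alpha'=\alpha-m/2$ in the Sobolev case. In both cases $w_r^{\alpha'}=r^\zeta$.

\emph{Upper bound.} Every $h\in\D$ satisfies
\[
\|h\|_\infty\lesssim w^{-m/2}\|h\|+w^{\alpha'}\qquad(0<w\le1).
\]
In the H\"older case, approximate $h$ by a Taylor polynomial on a cube of side $w$ and use the equivalence of norms on polynomials. In the Sobolev case, split the Fourier series at frequency $1/w$ and use Cauchy--Schwarz. Taking $r=\|h\|/d$ and $w=w_r$ gives $\|h\|_\infty\le Ur^\zeta$ for a constant $U\ge1$.

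Let $\kappa=1/(2U)$, and let $h\ne0$ and $A$ satisfy \eqref{mod} with $16K\epsilon$ in place of $\epsilon$. Since $|h|\le U\bar h$, we have $\E[h^2\one_{A^c}]\le\|h\|^2/4$. By \eqref{P1}, pointwise,
\[
\Theta(h)\ge\Big(\frac h{Ur^\zeta}\Big)^2\Theta(r^\zeta).
\]
Integrating over $A$ gives $16K\epsilon\ge\frac{3d^2}{4U^2}\Xi(r)$, so $r\lesssim r_\epsilon$. Thus $\omega_\kappa(16K\epsilon)\lesssim r_\epsilon$, and Theorem \ref{thm:upper} applies.

\emph{Lower bound.} Let $\epsilon>0$. Fix a nonzero smooth function $\phi$ supported in $(0,1)^m$ with $|\phi|\le1$. Let $r=r_\epsilon/(8K^2)$ and $h(x)=b\,r^\zeta\phi(x/w_r)$. The H\"older or Sobolev norm of $h$ is $O(b\,r^\zeta w_r^{-\alpha'})=O(b)$. So $h\in\F\subset\D$ for a small constant $b\le1$. Moreover $\|h\|\asymp r$, and
\[
\E\Theta(h)\le w_r^m\Theta(r^\zeta)=\Xi(r)\le\epsilon/(8K^2).
\]
Thus $\omega_0(\epsilon/(8K^2))\gtrsim r_\epsilon$, and Theorem \ref{thm:lower} applies.

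The explicit orders follow by solving $r^{2-\zeta}=\epsilon T(r^\zeta)$ for the three profiles. \qed

\end{document}
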